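\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\begin{abstract}
We identify the Poisson boundary of every uniformly irreducible, non-amenable Markov chain with dominated entropy on a non-elementary hyperbolic group with the hyperbolic boundary. We assume no translation invariance, stationarity, reversibility or moment condition. For random walks this is the theorem of Chawla, Forghani, Frisch and Tiozzo. For general chains, we show that the integrability required by our entropy condition is optimal.

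The result also holds for relatively hyperbolic groups, and has a version for all actions on hyperbolic spaces with a WPD element. For these actions, it follows that the identification of the Poisson boundary of a random walk with finite entropy survives all small position-dependent multiplicative perturbations of the step distribution.
\end{abstract}

\title[The Poisson boundary without translation invariance]{The Poisson boundary of hyperbolic groups without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a countable group, and suppose that a probability measure $\mu_x$ on $G$ is given for each $x\in G$. These measures define a Markov chain
$$w_n=w_0g_1g_2\cdots g_n,$$
in which the law of the increment $g_{n+1}$, given the past, is $\mu_{w_n}$. We write $\P_x$ for the law of the chain started at $x$, and $\P=\P_1$. If $\mu_x=\mu$ for all $x$, the chain is invariant under translations and is the $\mu$-random walk. The bounded harmonic functions of the chain are described by its \emph{Poisson boundary}, and when $G$ has a geometric boundary one would like to know whether the two agree.

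For random walks on hyperbolic groups, Kaimanovich \cite{Ka} proved that they do if $\mu$ has finite entropy and finite logarithmic moment. Maher and Tiozzo \cite{MT} extended this to acylindrical actions. Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} then showed that finite entropy suffices, for hyperbolic groups and for all non-elementary actions with a WPD element. Some hypothesis is needed, as Chawla and Frisch \cite{CF} found a counterexample of infinite entropy on the free group.

These identifications rest on entropy criteria, which need the increments to be stationary. Without invariance much less is known, and in general the Poisson boundary is fragile: T.~Lyons \cite{Ly} showed that changing the conductances of a network by bounded factors can turn a trivial boundary into a non-trivial one. For uniformly irreducible chains on hyperbolic graphs with \emph{bounded jumps} and spectral radius less than one, Ancona \cite{An} identified the Martin boundary, and hence the Poisson boundary. However, the identification of the Martin boundary already fails for some random walks with exponential tails \cite{Go1}. For unbounded jumps, Kaimanovich and Woess \cite{KW} proved convergence to the boundary under reversibility and a uniform first moment condition. More recently, Goldsborough and Sisto \cite{GS} proposed Markov chains as a substitute for random walks that is compatible with quasi-isometries, again with bounded jumps.

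In this paper we remove translation invariance from the theorems of \cite{CFFT}, without bringing back any moment condition. We say that the chain
\begin{itemize}
\item is \emph{uniformly irreducible} if for every $g\in G$ there is $k$ such that
$$\inf_{x\in G}\P_x(w_j=xg\text{ for some }j\le k)>0;$$
\item is \emph{non-amenable} if there are $A>0$, $\rho<1$ with $\P_x(w_n=y)\le A\rho^n$ for all $x,y,n$;
\item has \emph{dominated entropy} if there is $\ell\colon G\to[0,\infty)$ with $\sum_g e^{-\ell(g)}\le1$ and
\begin{equation}\label{E:dom}
\int_0^\infty\sup_{x\in G}\mu_x\{g:\ell(g)>t\}\,dt<\infty .
\end{equation}
\end{itemize}
The first two conditions, together with bounded jumps, define the tame chains of \cite{GS}. They hold for the $\mu$-random walk on a non-amenable group whenever $\mu$ is \emph{generating}, that is, its support generates $G$ as a semigroup \cite{Ke,Day}. The third holds whenever $\mu_x\le C\mu$ for all $x$, for a probability measure $\mu$ of finite entropy: take $e^{-\ell}$ to be the average of $\mu$ and a probability measure of full support. For a random walk it is equivalent to $H(\mu)<\infty$.

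\begin{thm}\label{T:main}
Consider a uniformly irreducible, non-amenable Markov chain with dominated entropy on a non-elementary hyperbolic group $G$. Then almost every sample path converges to the hyperbolic boundary $\partial G$, and $\partial G$ with the hitting measure is the Poisson boundary of the chain.
\end{thm}

The invariant case is exactly \cite[Theorem 1.1]{CFFT}. As far as we know, the identification is new even on a free group and for jumps with uniformly exponential tails. In the absence of moments, so is the convergence.

Theorem \ref{T:main} is deduced from a statement about general actions, in which the entropy condition is weaker. The chain has \emph{uniformly finite entropy} if the series
$$1+H(\mu_x)=\sum_{g\in G}\mu_x(g)\big(1-\log\mu_x(g)\big)$$
converges uniformly in $x$. If $G$ acts by isometries on a hyperbolic space $X$ with base point $o$, we call the chain \emph{diffuse} if the Gromov products satisfy
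\begin{equation}\label{E:diffuse}
\varphi(R):=\sup_{x,z\in G}\P_x\Big(\sup_n\,(w_no,zo)_{xo}>R\Big)\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
In words, the chain is unlikely to travel far in a direction prescribed in advance.

\begin{thm}\label{T:WPD}
Suppose that a countable group $G$ acts non-elementarily on a geodesic hyperbolic space $X$, and that some element is WPD. Then every uniformly irreducible, diffuse Markov chain on $G$ with uniformly finite entropy converges almost surely to $\partial X$, and $\partial X$ with the hitting measure is its Poisson boundary.
\end{thm}

For a general action, diffuseness remains a hypothesis. We verify it in the following cases.

\begin{coro}\label{C:examples}
In each of the following situations, the chain converges almost surely to $\partial X$, and $\partial X$ with the hitting measure is its Poisson boundary.
\begin{enumerate}
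\item $G$ is a finitely generated non-elementary relatively hyperbolic group and $X$ is its relative Cayley graph, or $G=F_\infty$ and $X$ is its Cayley tree. The chain is uniformly irreducible, non-amenable and has dominated entropy.
\item $G$ and $X$ are as in (1), which includes non-elementary hyperbolic groups. The chain is given by symmetric conductances with
$$C^{-1}\mu(x^{-1}y)\le c(x,y)\le C\mu(x^{-1}y),$$
where $\mu$ is symmetric, generating and of finite entropy, and $C$ is arbitrary.
\item The action is as in Theorem \ref{T:WPD}, the measure $\mu$ is generating and of finite entropy, and $(1-\epsilon)\mu\le\mu_x\le(1+\epsilon)\mu$ for all $x$. Here $\epsilon\in(0,1)$ is a constant depending on $\mu$ and on the action.
\end{enumerate}
\end{coro}

Part (3) contains \cite[Theorem 1.2]{CFFT}, and applies to all the groups listed there, including mapping class groups and $\operatorname{Out}(F_n)$.

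The entropy conditions in both theorems are sharp in the following sense.

\begin{thm}\label{T:sharp}
Let $F_2$ act on its Cayley tree, and let $\ell(g)=2|g|+1$, so that $\sum_g e^{-\ell(g)}\le 1$.
\begin{enumerate}
\item Let $\psi\colon[0,\infty)\to(0,1]$ be any non-increasing, non-integrable function tending to $0$. There is a uniformly irreducible, non-amenable chain with uniformly finite entropy and with $\sup_x\mu_x\{\ell>t\}\le\psi(t)$ for all $t\ge3$, which almost surely does not converge to $\partial F_2$.
\item There is a uniformly irreducible, diffuse chain for which $(\mu_x)_{x}$ is tight and $\sup_xH(\mu_x)$ is finite, but whose Poisson boundary is strictly larger than $\partial F_2$.
\end{enumerate}
\end{thm}

Part (1) also shows that diffuseness cannot be dropped from Theorem \ref{T:WPD}.

\subsection{Sketch of the argument}
We keep two ideas from \cite{CFFT}. The position of the chain can be ``pinned down'' along the limit ray with the help of pivots, a notion that comes from Gou\"ezel \cite{Go2}; and a small proportion of the steps carries little information. As no entropy criterion is available, we use these ideas differently. We show that two sample paths with the same limit come within a fixed group element of each other infinitely often. Harnack's inequality then implies that no bounded harmonic function separates them.

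To prove this, we list the pivots of both paths in their order along the common ray. Each run of pivots of one path is bridged by a single piece of the other path. If there are few runs, the bridges carry little information, and yet they nearly determine the last pivot of one of the paths. This is unlikely, since the chain spreads out exponentially. So there are linearly many runs. Then many bridges are short, and a short bridge forces the paths to be close.

To deduce Theorem \ref{T:main} we must show that the chain is diffuse, although later increments may be chosen so as to undo earlier ones. We prove that, whatever cancellations occur, the distance from $w_n$ to a given point typically takes only $e^{\epsilon n}$ values. If a long jump at time $n$ passes near that point, then $w_n$ is again pinned down, and non-amenability makes this exponentially unlikely.

\subsection{Structure of the paper}
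Section \ref{S:bound} gives the criterion we use to identify the boundary, and some facts about entropy. Pivots are constructed in Section \ref{S:pivots}, and Theorem \ref{T:WPD} is proved in Section \ref{S:entropy}. Section \ref{S:hyp} proves Theorem \ref{T:main} and the first two parts of Corollary \ref{C:examples}, and Section \ref{S:perturb} proves the third. Section \ref{S:examples} contains the proof of Theorem \ref{T:sharp}.

\section{Boundaries and Entropy}\label{S:bound}

\subsection{Boundaries}
The Poisson boundary of an irreducible chain is the quotient of the space of sample paths defined by the $\sigma$-algebra of shift-invariant events. Suppose that $w_no$ converges almost surely to a point $\xi\in\partial X$. Let $\nu_x$ be the law of $\xi$ under $\P_x$, and let $\nu=\nu_1$ be the \emph{hitting measure}. Then $(\partial X,\nu)$ is the Poisson boundary when every invariant event agrees $\P$-almost surely with an event determined by $\xi$. Equivalently, every bounded harmonic function has the form $x\mapsto\int F\,d\nu_x$ with $F\in L^\infty(\partial X,\nu)$.

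We say that two paths $\omega=(w_n)$ and $\omega'=(w'_n)$ \emph{meet infinitely often} if there is $g\in G$ such that $w'_j=w_ig$ for infinitely many pairs $(i,j)$.

\begin{lem}\label{L:criterion}
Consider a uniformly irreducible chain that converges almost surely to $\partial X$. Suppose that, under every coupling of two copies of $\P$ for which the limits agree almost surely, the two paths almost surely meet infinitely often. Then $(\partial X,\nu)$ is the Poisson boundary.
\end{lem}

\begin{proof}
Let $B$ be an invariant event. The function $f(x)=\P_x(B)$ is harmonic, and $f(w_n)\to\mathbf 1_B$ almost surely. By optional stopping and uniform irreducibility, for each $g$ there is $c_g>0$ such that $f(x)\ge c_gf(xg)$ for all $x$.

Take $\omega,\omega'$ with the same limit $\xi$ and conditionally independent given $\xi$. Each path visits each point finitely often, so for some $g$ we have $w'_j=w_ig$ along a sequence with $i,j\to\infty$. This is incompatible with $f(w_i)\to0$ and $f(w'_j)\to1$. Hence the event $\{\omega\notin B,\ \omega'\in B\}$ is null. Its probability is $\E[\P(B\mid\xi)(1-\P(B\mid\xi))]$, so $B$ is determined by $\xi$.
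\end{proof}

\subsection{Entropy}
The \emph{information} of a step from $x$ to $xg$ is $1-\log\mu_x(g)$, and we write $\iota_n$ for the information of the $n$th step of the chain. Let $\iota(x,y)$ be the infimum of the total information of the finite paths from $x$ to $y$. This is a variant of the Green metric, whose relation to entropy is studied in \cite{BHM}. Summing over the paths of each length gives
\begin{equation}\label{E:kraft}
\sum_{y\in G}e^{-\iota(x,y)}\le\sum_{k\ge0}e^{-k}<2 .
\end{equation}

\begin{lem}\label{L:info}
A chain with dominated entropy has uniformly finite entropy. For a chain with uniformly finite entropy, the family $(\mu_x)$ is tight and $H:=\sup_n\E\iota_n$ is finite. Moreover, for all $\epsilon,\eta>0$ there is $\beta\in(0,1)$ such that for each $n$, with probability at least $1-\eta$,
\begin{equation}\label{E:few}
\sum_{i\in J}\iota_i\le\epsilon n\qquad\text{for all }J\subseteq\{1,\dots,n\}\text{ with }\#J\le\beta n .
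\end{equation}
\end{lem}

\begin{proof}
The function $s(1-\log s)$ increases from $0$ to $1$ on $[0,1]$. Comparing $\mu_x(g)$ with $e^{-2\ell(g)}$, we obtain
$$\mu_x(g)\big(1-\log\mu_x(g)\big)\le\big(\mu_x(g)+e^{-2\ell(g)}\big)\big(1+2\ell(g)\big).$$
By \eqref{E:dom}, the sum of the right side over $\{\ell>T\}$ tends to $0$ uniformly in $x$ as $T\to\infty$. Since $\#\{\ell\le T\}\le e^T$, the first claim follows.

Now assume uniformly finite entropy. Tightness and $H<\infty$ are immediate. Choose a finite set $F$ outside which the series sums to at most $\epsilon\eta/4$ for every $x$. For large $T$ and all $i$,
$$\E[\iota_i\mathbf 1_{\iota_i>T}]\le\epsilon\eta/4+\#F\cdot Te^{1-T}\le\epsilon\eta/2 .$$
By Markov's inequality, $\sum_{i\le n}\iota_i\mathbf 1_{\iota_i>T}\le\epsilon n/2$ with probability at least $1-\eta$. Take $\beta=\epsilon/(2T)$.
\end{proof}

\section{Hyperbolic Geometry and Pivots}\label{S:pivots}

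\subsection{Hyperbolic spaces}
In distances and Gromov products we write $g$ for the point $go$, and we set $|g|=d(o,go)$. Recall that $(x,y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. This is $1$-Lipschitz in each variable, and $(x,y)_z+(z,y)_x=d(x,z)$. Fix $\delta\ge1$ such that
\begin{equation}\label{E:hyp}
(x,y)_u\ge\min\{(x,z)_u,(z,y)_u\}-\delta\qquad\text{for all }x,y,z,u\in X .
\end{equation}
A sequence $(x_n)$ converges to $\partial X$ if $(x_n,x_m)_o\to\infty$, and two such sequences have the same limit if $(x_n,x'_n)_o\to\infty$. For a path $\omega=(w_n)$ we put $(\omega,x)_o=\liminf_n(w_n,x)_o$. Inequality \eqref{E:hyp} with $u=o$ remains true if one of $x,y,z$ is a path. If $\omega$ and $\omega'$ have the same limit, then $(\omega,x)_o\ge(\omega',x)_o-\delta$.

The action is \emph{non-elementary} if there are two loxodromic elements with disjoint fixed sets in $\partial X$. Let $\Stab_C(x,y)$ be the set of elements of $G$ that move both $x$ and $y$ by at most $C$. A loxodromic element $\gamma$ is \emph{WPD} \cite{BF} if, for every $C$, the set $\Stab_C(o,\gamma^Po)$ is finite for all large $P$. Since the orbits of $\gamma$ are quasi-geodesics, it is equivalent to require, for every $C$, a single such $P$.

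We recall a standard fact; compare \cite[Lemma 3.7]{Go2}.

\begin{lem}\label{L:chain}
Let $x_0,\dots,x_q$ satisfy $(x_{i-1},x_{i+1})_{x_i}\le C$ for $0<i<q$, and $d(x_i,x_{i+1})\ge2C+2\delta+1$ for $0<i<q-1$. Then for $0<i<q$ we have $(x_0,x_{i+1})_{x_i}\le C+\delta$, that is,
$$d(x_0,x_{i+1})\ge d(x_0,x_i)+d(x_i,x_{i+1})-2(C+\delta).$$
\end{lem}

\begin{proof}
The case $i=1$ is given. If the claim holds for $i-1$, then $(x_0,x_{i-1})_{x_i}>C+\delta$. As $C\ge\min\{(x_0,x_{i-1})_{x_i},(x_0,x_{i+1})_{x_i}\}-\delta$, it holds for $i$.
\end{proof}

Until the end of Section \ref{S:entropy}, we assume the hypotheses of Theorem \ref{T:WPD}. Let $\sigma$ be a stopping time, and let $z\in G$ be determined by the past at time $\sigma$. By \eqref{E:diffuse} and the strong Markov property, each of the following fails with conditional probability at most $\varphi(R)$:
\begin{gather}
(w_n,w_\sigma)_o\ge|w_\sigma|-R\quad\text{for all }n\ge\sigma,\label{E:stay}\\
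(\omega,z)_o\le|w_\sigma|+R.\label{E:avoid}
\end{gather}

\begin{lem}\label{L:converge}
The chain converges almost surely to $\partial X$.
\end{lem}

\begin{proof}
If $|g|\ge4R$, then $\max\{|x|,|xg|\}\ge2R$ for every $x$. By uniform irreducibility, the first time $\sigma$ with $|w_\sigma|\ge2R$ is therefore finite. By \eqref{E:stay} and \eqref{E:hyp}, we have $\liminf_{n,m}(w_n,w_m)_o\ge R-\delta$ with probability at least $1-\varphi(R)$. Let $R\to\infty$.
\end{proof}

\subsection{Gates}
Fix a WPD element $\gamma$, and an element $s$ that does not fix its attracting point. Then $R_1:=\sup_{P\ge1}(\gamma^P,s\gamma^P)_o$ is finite. Our construction depends on a number
$$R\ge\max\{10\delta,\ 2(R_1+\delta+|s|)\}\qquad\text{with }\varphi(R)\le\tfrac12 .$$
Given $R$, we fix a positive power $h$ of $\gamma$ such that $|h|\ge10R$ and $N:=\#\Stab_{40R}(o,ho)$ is finite.

\begin{defin}
Let $a,b\in G$. An element $x\in G$ is a \emph{gate} between $a$ and $b$ if
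$$d(a,xh^{-1})+|h|+d(x,b)\le d(a,b)+10R .$$
\end{defin}

This notion is invariant under left translation of $a,b,x$.

\begin{lem}\label{L:gates}
There are at most $N$ gates $x$ between $a$ and $b$ for which $d(a,x)$ lies in a given interval of length $11R$. In particular, there are finitely many gates between $a$ and $b$.
\end{lem}

\begin{proof}
Let $x$ be a gate and $y=xh^{-1}$, so that $d(x,y)=|h|$. The triangle inequality gives
\begin{equation}\label{E:gate}
(x,b)_a\ge d(a,x)-5R,\qquad(y,b)_a\ge d(a,y)-5R,
\end{equation}
and $0\le d(a,y)+|h|-d(a,x)\le10R$. If $x'=y'h$ is another gate for the same interval, then \eqref{E:hyp} yields $d(x,x')\le21R+2\delta$ and $d(y,y')\le31R+2\delta$. Hence $y^{-1}y'\in\Stab_{40R}(o,ho)$. Finally, every gate satisfies $d(a,x)\le d(a,b)+10R$.
\end{proof}

\subsection{Pivots}
The \emph{shadow} and the \emph{depth} of $x\in G$ are
$$S_x=\{\omega:(\omega,x)_o\ge|x|-2R\},\qquad t(x)=\lfloor-\log_2\P(S_x)\rfloor .$$
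Following a given finite path to $x$ and then applying \eqref{E:stay}, we see that
\begin{equation}\label{E:depth}
\P(S_x)\ge\tfrac12e^{-\iota(1,x)} .
\end{equation}

\begin{defin}
A time $\sigma$ is \emph{pivotal} for $\omega$, and $x=w_\sigma$ is a \emph{pivot}, if
\begin{enumerate}
\item[(P1)] $|x|\ge|xh^{-1}|+|h|-R$;
\item[(P2)] $(w_n,x)_o\ge|x|-R$ for all $n\ge\sigma$;
\item[(P3)] $t(z)>t(x)$ for all $z\in G$ with $(\omega,z)_o\ge|x|+4R$.
\end{enumerate}
\end{defin}

Condition (P3) allows us to locate a pivot by its depth, which grows at most linearly in time, whereas we have no control on its distance from $o$. For $u\in G$, let $\mathcal A(u)$ be the set of gates $x$ between $1$ and $u$ with the following property: $t(x')>t(x)$ for every gate $x'$ between $1$ and $u$ with $|x'|\ge|x|+11R$. By Lemma \ref{L:gates},
\begin{equation}\label{E:A}
\#\{x\in\mathcal A(u):t(x)=j\}\le N\qquad\text{for all }u\text{ and }j.
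\end{equation}

\begin{lem}\label{L:two}
Let $\omega,\omega'$ have the same limit. Let $x$ be a pivot of $\omega$ and $u$ a pivot of $\omega'$ with $|x|\le|u|$. Then $x\in\mathcal A(u)$. If moreover $v$ is a pivot of $\omega'$ with $|v|\le|x|$, then $x$ is a gate between $vh^{-1}$ and $u$.
\end{lem}

\begin{proof}
Put $y=xh^{-1}$. By (P1), $(x,y)_o\ge|y|-R/2$ and $|x|-R\ge|y|$. With (P2) this gives $(\omega,y)_o\ge|y|-R$. The same applies to $\omega'$ and $vh^{-1}$. Let $a$ be either $1$ or $vh^{-1}$. Every $q\in\{a,y,x,u\}$ then satisfies $(\omega,q)_o\ge|q|-R-\delta$. By \eqref{E:hyp}, any two of these points satisfy $d(q,q')\le\big||q|-|q'|\big|+3R$. Also $|a|\le|y|+R$, by (P1) for $v$. Therefore
\begin{align*}
d(a,y)+|h|+d(x,u)&\le(|y|-|a|+5R)+(|x|-|y|+R)+(|u|-|x|+3R)\\
&\le d(a,u)+9R,
\end{align*}
and $x$ is a gate between $a$ and $u$.

Let $x'$ be a gate between $1$ and $u$ with $|x'|\ge|x|+11R$. By \eqref{E:gate}, $|u|\ge(x',u)_o\ge|x|+6R$. Hence $(\omega,x')_o\ge|x|+5R-2\delta$, and (P3) gives $t(x')>t(x)$.
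\end{proof}

\subsection{Pivots are abundant}
For an integer $\alpha\ge1$, let $I_k=(\alpha(k-1),\alpha k]$. Let $\sigma_k$ be the first time $n\in I_k$ such that $w_n$ satisfies (P1) and $|w_n|\ge|w_j|+6R$ for some $j\in[\alpha(k-1),n]$. We call $I_k$ \emph{good} if $\sigma_k$ exists and is pivotal, and we then call $w_{\sigma_k}$ its pivot. Otherwise $I_k$ is \emph{bad}.

\begin{lem}\label{L:good}
Both $|\cdot|$ and $t(\cdot)$ increase strictly along the pivots of the successive good intervals. For every $\theta>0$ one can choose $R$, $h$ and $\alpha$ so that $\P(I_k\text{ is bad})\le\theta$ for all $k$.
\end{lem}

\begin{proof}
Let $x,x'$ be the pivots of two good intervals, in this order. By (P2), $|w_j|\ge|x|-R$ at all times after the first pivot, so $|x'|\ge|x|+5R$. Thus $(\omega,x')_o\ge|x|+4R$, and $t(x')>t(x)$.

Let $x\in G$ be arbitrary. By \eqref{E:hyp}, some $g\in\{h,sh\}$ has $(x^{-1},g)_o\le R_1+\delta$, and then
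$$|xg|\ge|x|+|h|-|s|-2(R_1+\delta).$$
So $xg$ satisfies (P1) and $|xg|\ge|x|+6R$. By uniform irreducibility, there are $c_0>0$ and $k_0$, independent of $k$ and $\alpha$, such that $\sigma_k$ fails to exist with probability at most $(1-c_0)^{\lfloor\alpha/k_0\rfloor}$.

Now condition on the past at time $\sigma_k$, and let $x=w_{\sigma_k}$. By \eqref{E:stay}, (P2) fails with probability at most $\varphi(R)$. Consider the set
$$Z=\{z\in G:\ |z|\ge|x|+4R,\ \ (x,z)_o\ge|x|-R-\delta,\ \ t(z)\le t(x)\},$$
and fix $z_0\in Z$, depending only on $x$, if $Z$ is not empty. For $z\in Z$ we have $S_z\subseteq S_x$ by \eqref{E:hyp}, and $\P(S_z)>\P(S_x)/2$. Hence $S_z$ meets $S_{z_0}$, which gives $(z,z_0)_o\ge|x|+2R-\delta$. If (P2) holds and $z$ violates (P3), then $z\in Z$, and so
$$(\omega,z_0)_o\ge|x|+2R-2\delta>|x|+R .$$
By \eqref{E:avoid}, this has probability at most $\varphi(R)$. It remains to choose $R$ with $\varphi(R)\le\theta/3$, then $h$, and then $\alpha$ large.
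\end{proof}

Theorem \ref{T:WPD} does not assume non-amenability. The next lemma takes its place.

\begin{lem}\label{L:spread}
For every $\eta>0$ there is $c>0$ such that, for all large $n$ and every $D\subseteq G$ with $\#D\le e^{cn}$,
$$\P(w_j\in D\text{ for some }j\ge n/2)\le2\eta .$$
\end{lem}

\begin{proof}
Apply Lemma \ref{L:good} with $\theta=\eta/2$, and let $M=\lfloor n/(2\alpha)\rfloor$. The event $B$ that at least half of $I_1,\dots,I_M$ are good has probability at least $1-\eta$. On $B$ there is a pivot $x$, at a time at most $n/2$, with $t(x)\ge M/2-1$.

Fix $u\in G$. If $B$ holds and $w_j=u$ for some $j\ge n/2$, then $x$ belongs to the deterministic set
$$\{x'\in G:\ (x',u)_o\ge|x'|-R,\ \ t(x')\ge M/2-1\}.$$
Fix $z$ in this set with $|z|$ within $\delta$ of the infimum. Then
$$(\omega,z)_o\ge\min\{(\omega,x)_o,(x,u)_o,(u,z)_o\}-2\delta\ge|z|-R-3\delta,$$
so $\omega\in S_z$. The probability in the statement is thus at most $\eta+\#D\cdot2^{1-M/2}$, and $c=1/(8\alpha)$ works.
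\end{proof}

\section{The Entropy Argument}\label{S:entropy}

\subsection{Runs and bridges}
Fix $\eta\in(0,1)$. We choose constants in the following order. Take $c$ from Lemma \ref{L:spread}, and put $\epsilon=c/4$. Take $H$ and $\beta$ from Lemma \ref{L:info}, and put $C=H/\eta\ge1$. Finally, choose $R,h,\alpha$ anew, by applying Lemma \ref{L:good} with $\theta=\beta\eta/4$. From now on, gates, depths and pivots refer to this choice.

Let $n$ be a large multiple of $\alpha$. We call a path \emph{typical} if $\sum_{i\le n}\iota_i\le Cn$, if \eqref{E:few} holds, and if at most $\beta n/4$ of the times $1,\dots,n$ lie in bad intervals. By Markov's inequality, a path is typical with probability at least $1-3\eta$.

Let $\omega,\omega'$ be typical paths with the same limit. Merge the pivots of their good intervals up to time $n$ into one list, in non-decreasing order of $|\cdot|$. By Lemma \ref{L:good}, this respects the chronological order within each path. Cut the list into maximal \emph{runs} of pivots that come from the same path, and let $r+1\ge2$ be the number of runs. Let $f_i$ and $l_i$ be the first and last elements of the $i$th run, and put $l_0=1$.

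For $1\le i\le r$, the points $l_{i-1}$ and $f_{i+1}$ lie on the same path, which has no listed pivot between them. We call the piece of that path from $l_{i-1}$ to $f_{i+1}$ the $i$th \emph{bridge}. We record three facts.
\begin{enumerate}
\item[(a)] Bridges on the same path have no step in common, and each bridge has at most $2\alpha$ steps in good intervals.
\item[(b)] We have $l_i\in\mathcal A(f_{i+1})$. If $i\ge2$, then $l_i$ is a gate between $l_{i-1}h^{-1}$ and $f_{i+1}$. This is Lemma \ref{L:two}.
\item[(c)] The point $l_r$ is the last listed pivot of one of the two paths. That path visits it at a time at least $3n/4-\alpha\ge n/2$.
\end{enumerate}

\subsection{Pinning down the last pivot}

\begin{prop}\label{P:pin}
There are $\kappa>0$ and, for all large $n$, deterministic sets $D_n\subseteq G$ with $\#D_n\le e^{cn}$ and the following property. For any two typical paths with the same limit, $r\le\kappa n$ implies $l_r\in D_n$.
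\end{prop}

\begin{proof}
Let $\kappa\le\beta/(4\alpha)$, and let $D_n$ be the set of all values of $l_r$ that arise with $r\le\kappa n$. By (a), the bridges use at most $2\alpha\kappa n+\beta n/4\le\beta n$ steps of each path. So \eqref{E:few} gives
\begin{equation}\label{E:cheap}
\sum_{i=1}^r\iota(l_{i-1},f_{i+1})\le2\epsilon n .
\end{equation}
By \eqref{E:depth}, the depths $t_i=t(l_i)$ are integers in $[0,2Cn]$. They increase strictly along the odd indices and along the even indices. Hence $r$ and $(t_1,\dots,t_r)$ are determined by two subsets of size at most $\kappa n$ of a set of size at most $3Cn$. There are at most $(3eC/\kappa)^{2\kappa n}$ possibilities.

Fix one of them, and consider all sequences $(f_2,l_1,f_3,l_2,\dots,f_{r+1},l_r)$ in $G$ with $l_i\in\mathcal A(f_{i+1})$ and $t(l_i)=t_i$. Summing over the entries from last to first, and using \eqref{E:A} and \eqref{E:kraft} in turn, we get
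$$\sum\prod_{i=1}^re^{-\iota(l_{i-1},f_{i+1})}\le(2N)^r .$$
So at most $e^{2\epsilon n}(2N)^r$ of these sequences satisfy \eqref{E:cheap}. Altogether,
$$\#D_n\le e^{2\epsilon n}(2N)^{\kappa n}(3eC/\kappa)^{2\kappa n},$$
which is at most $e^{4\epsilon n}=e^{cn}$ if $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:WPD}]
Convergence is Lemma \ref{L:converge}. Consider a coupling $(\omega,\omega')$ as in Lemma \ref{L:criterion}. By tightness, there is a finite set $F$ with $\mu_x(G\setminus F)\le\kappa\eta/8$ for all $x$. By Markov's inequality and Lemma \ref{L:spread}, for large $n$ the following holds with probability at least $1-12\eta$: each of the two paths is typical, has at most $\kappa n/8$ of its first $n$ increments outside $F$, and avoids $D_n$ from time $n/2$ on.

On this event $r>\kappa n$, by (c) and Proposition \ref{P:pin}. The bridges have at most $2n$ steps in total, so at most $\kappa n/4$ of them have more than $8/\kappa$ steps. At most $\kappa n/4$ of them contain an increment outside $F$. Hence, for at least $\kappa n/2-1$ indices $i\ge2$, the element $b_i=l_{i-1}^{-1}f_{i+1}$ is a product of at most $8/\kappa$ elements of $F$. By (b), $hl_{i-1}^{-1}l_i$ is a gate between $1$ and $hb_i$. By Lemma \ref{L:gates}, for these indices $l_{i-1}^{-1}l_i$ lies in a finite symmetric set $\Phi$, which depends neither on $n$ nor on the paths.

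The pivots $l_{i-1}$ and $l_i$ come from different paths. So, with probability at least $1-12\eta$, there are at least $\kappa n/2-1$ pairs $(j,j')$ with $w_j^{-1}w'_{j'}\in\Phi$. Letting $n\to\infty$, we see that the paths meet infinitely often with probability at least $1-12\eta$. Since $\eta$ is arbitrary, Lemma \ref{L:criterion} applies.
\end{proof}

\section{Hyperbolic and Relatively Hyperbolic Groups}\label{S:hyp}

\subsection{Finitely thin Cayley graphs}
In this section $X$ is the Cayley graph of $G$ for a possibly infinite generating set, and $o=1$. For each $g$ we fix a geodesic $[1,g]$, and we put $[x,y]=x[1,x^{-1}y]$.

\begin{defin}
We call $X$ \emph{finitely thin} if there is a finite symmetric set $K\subseteq G$, containing $1$, with the following property. In any geodesic triangle with corners in $G$, each vertex of a side lies in $yK$ for some vertex $y$ of one of the other two sides.
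\end{defin}

This holds for trees and for locally finite Cayley graphs of hyperbolic groups. Osin \cite[Theorem 3.26]{Os} proved that it holds for the relative Cayley graph of a finitely generated relatively hyperbolic group, with $K$ a ball in the ordinary word metric. For the rest of the section we assume that $X$ is finitely thin, and we set $k_1=\max_{k\in K}|k|$. Then $X$ is hyperbolic, and geodesic quadrilaterals have the same property with $K^2$ in place of $K$.

\begin{lem}\label{L:acyl}
For every $C$ there are $N_0,D_0$ such that $\#\Stab_C(x,y)\le N_0$ for all $x,y\in G$ with $d(x,y)\ge D_0$. In particular, all loxodromic elements are WPD.
\end{lem}

\begin{proof}
Let $q$ be a middle vertex of $[x,y]$, and let $g\in\Stab_C(x,y)$. Consider a quadrilateral with opposite sides $[x,y]$ and $g[x,y]$. If $D_0$ is large, then $gq$ is far from the two short sides, so $gq\in q'K^2$ for a vertex $q'$ of $[x,y]$. Since $|d(x,q')-d(x,q)|\le C+2k_1$, there are boundedly many choices for $q'$, and hence for $g$.
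\end{proof}

\subsection{Counting lengths}
The next lemma is a coarse relative of the periodicity theorem of Fine and Wilf \cite{FW}. It is essential that the number of intervals does not depend on $E$.

\begin{lem}\label{L:overlap}
There is $C$ such that for all $b\in G$ and $E\ge1$, the set $\{(b,vb)_o:|v|\le E\}$ is covered by at most $C$ intervals of length $CE$.
\end{lem}

\begin{proof}
Let $b_0,\dots,b_{|b|}$ be the vertices of $[1,b]$. For $v\in G$ put $\lambda(v)=(b,vb)_o$ and $\tau(v)=|vb|-|b|$, so that $|\tau(v)|\le|v|$. If $|v|\le m\le|b|$, then $(v^{-1},b_m)_o\ge(v^{-1},b)_o-\delta$ by \eqref{E:hyp}. Together with the triangle inequality, this gives
$$m+\tau(v)\le|vb_m|\le m+\tau(v)+2\delta,\qquad(vb_m,vb)_o\ge m+\tau(v).$$
If $|v|\le m\le\lambda(v)-|v|$, then $(vb_m,b_{m+\tau(v)})_o\ge m+\tau(v)-2\delta$, and therefore
\begin{equation}\label{E:near}
d(vb_m,b_{m+\tau(v)})\le6\delta .
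\end{equation}
If $\lambda(v)+|v|+2\delta<m\le|b|$, then $|(b_m,vb_m)_o-\lambda(v)|\le2\delta$, and therefore
\begin{equation}\label{E:far}
\big|d(b_m,vb_m)-\big(2m+\tau(v)-2\lambda(v)\big)\big|\le6\delta .
\end{equation}
Finally, $\lambda(v^{j+1})\ge\min\{\lambda(v),\lambda(v^j)-|v|\}-\delta$, so $\lambda(v^j)\ge\lambda(v)-j(|v|+\delta)$ for $j\ge0$.

Take $N_0,D_0$ from Lemma \ref{L:acyl} for the constant $30\delta$, and let $B$ be large in terms of $\delta,N_0,D_0$. We may assume that some $u$ with $|u|\le E$ has $\lambda(u)\ge BE$. Choose such a $u$ with $\lambda(u)$ minimal. It suffices to show that at most $N_0$ elements $v$ satisfy $|v|\le E$ and $\lambda(v)\ge\lambda(u)+BE$.

Let $v$ be such an element, and put
$$m_1=\lfloor BE/3\rfloor,\qquad m_2=\lfloor2BE/3\rfloor,\qquad m_3=\lfloor\lambda(u)+BE/2\rfloor .$$
As $B$ is large, $m_2-m_1\ge D_0$. Moreover, at every index within $(N_0+1)E$ of $m_i$, we can apply \eqref{E:near} to $v^j$ for $0\le j\le N_0$. At the same indices we can apply \eqref{E:near} to $u$ if $i=1,2$, and \eqref{E:far} to $u$ if $i=3$.

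For $m\in\{m_1,m_2\}$, both $uv^jb_m$ and $v^jub_m$ are within $12\delta$ of $b_{m+\tau(u)+\tau(v^j)}$. So the $N_0+1$ commutators $u^{-1}v^{-j}uv^j$ lie in $\Stab_{30\delta}(b_{m_1},b_{m_2})$, and two of them coincide. Thus $u$ commutes with $v^k$ for some $1\le k\le N_0$. It follows that $d(b_{m_3},ub_{m_3})=d(v^kb_{m_3},uv^kb_{m_3})$. By \eqref{E:near} and \eqref{E:far}, this forces $|\tau(v^k)|\le12\delta$.

Now $v^kb_{m_1}$ is within $6\delta$ of $b_{m_1+\tau(v^k)}$ and, applying \eqref{E:near} $k$ times, within $6k\delta$ of $b_{m_1+k\tau(v)}$. Hence $|\tau(v)|\le24\delta$. By \eqref{E:near} again, $v\in\Stab_{30\delta}(b_{m_1},b_{m_2})$, a set with at most $N_0$ elements.
\end{proof}

If $a=a'a''$ and $|a|=|a'|+|a''|$, we call $a'$ a \emph{prefix} and $a''$ a \emph{suffix} of $a$.

\begin{lem}\label{L:trim}
There is $C$ such that for all $a,b\in G$ and $E\ge1$ there are at most $C$ pairs $(a',b')$, with $a'$ a prefix of $a$ and $b'$ a suffix of $b$, having the following property. Whenever $|u|\le E$, one of these pairs satisfies
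$$aub=a'u'b',\qquad|u'|\le CE,\qquad|a'u'b'|\ge|a'|+|b'|-CE$$
for some $u'\in G$.
\end{lem}

\begin{proof}
Implied constants depend only on $X$. Put $\chi(u)=(a^{-1},ub)_o$, and let $u_0$ maximize $\chi$ on $\{|u|\le E\}$. By \eqref{E:hyp}, $\chi(u)$ is within $\delta$ of $\min\{\chi(u_0),(u_0b,ub)_o\}$. Also $(u_0b,ub)_o$ is within $E$ of $(b,u_0^{-1}ub)_o$. By Lemma \ref{L:overlap}, the values of $\chi$ are covered by $O(1)$ intervals of length $O(E)$.

For each interval, take the least value $\chi_0$ of $\chi$ in it, and let $m=\max\{0,\lfloor\chi_0-E\rfloor\}$. Then $m\le\min\{|a|,|b|\}$. Write $a=a'p$ and $b=qb'$, where $p$ is a suffix and $q$ a prefix of length $m$. If $\chi(u)$ lies in this interval, then $m\le\chi(u)\le m+O(E)$. The three products $(p^{-1},a^{-1})_o$, $(a^{-1},ub)_o$ and $(ub,uq)_o$ are at least $m-E$, so $(p^{-1},uq)_o\ge m-E-2\delta$. Hence $u'=puq$ has length at most $3E+4\delta$. Finally, $|aub|=|a|+|ub|-2\chi(u)\ge|a'|+|b'|-O(E)$.
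\end{proof}

\begin{prop}\label{P:lengths}
There is $C_0\ge2$ such that for all $r\ge0$, $a_1,\dots,a_r\in G$ and $E\ge1$,
$$\#\big\{\,|u_0a_1u_1\cdots a_ru_r|\ :\ |u_i|\le E\text{ for all }i\,\big\}\le C_0^{r+1}E .$$
\end{prop}

\begin{proof}
For $J\subseteq\{1,\dots,r-1\}$, let $\Lambda$ be the set of the lengths obtained under the additional constraints
\begin{equation}\label{E:reduced}
|a_iu_ia_{i+1}|\ge|a_i|+|a_{i+1}|-E\qquad\text{for }i\in\{1,\dots,r-1\}\setminus J .
\end{equation}
Let $C$ be large in terms of $X$. We prove that $\#\Lambda\le C^{2q+2}E$ by induction on $q=2r+\#J$. As $q\le3r$, this implies the proposition. The case $r=0$ is clear.

Suppose that $|a_i|\le10(E+\delta)$ for some $i$. We regard $u_{i-1}a_iu_i$ as a single factor of length at most $CE$. This lowers $r$ by one and adds at most one index to $J$, so the inductive hypothesis applies, with $CE$ in place of $E$.

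Suppose next that $J$ contains an index $i$. Apply Lemma \ref{L:trim} to $(a_i,a_{i+1})$. By the triangle inequality, replacing $a_i$ by a prefix and $a_{i+1}$ by a suffix preserves the constraints \eqref{E:reduced} at $i-1$ and $i+1$. So $\Lambda$ is covered by at most $C$ sets of the same kind, with $J\setminus\{i\}$ and $CE$ in place of $J$ and $E$. Hence $\#\Lambda\le C\cdot C^{2q}\cdot CE$.

In the remaining case, $J$ is empty and $|a_i|>10(E+\delta)$ for all $i$. The points $x_i=u_0a_1u_1\cdots a_iu_i$ satisfy $|d(x_{i-1},x_i)-|a_i||\le E$ and $(x_{i-1},x_{i+1})_{x_i}\le2E$. By Lemma \ref{L:chain}, the integer $|x_r|$ is within $O((r+1)E)$ of $\sum|a_i|$, which gives the bound.
\end{proof}

\subsection{Non-amenable chains are diffuse}
We need a simple way of subdividing time.

\begin{lem}\label{L:split}
Let $1\le m<n$ be integers. One can cut $[m,n]$ in two, cut the pieces in two, and so on, in such a way that each unit interval $[i,i+1]$ is obtained after at most $2\log_2i+2$ successive cuts.
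\end{lem}

\begin{proof}
Cut successively at $2m,4m,\dots$. The piece $[a,\min\{2a,n\}]$ with $a=2^km$ appears after at most $k+1\le\log_2a+1$ cuts. At most $\log_2a+1$ bisections reduce it to unit intervals.
\end{proof}

\begin{thm}\label{T:diffuse}
If $X$ is finitely thin, then every non-amenable chain on $G$ with dominated entropy is diffuse.
\end{thm}

\begin{proof}
Put $\psi(t)=\sup_x\mu_x\{\ell>t\}$. Our bounds will depend on the chain only through $A,\rho,\ell,\psi$. These do not change when the chain is translated, so we may start at $1$. Fix $\epsilon>0$ with $\rho e^{10\epsilon}C_0^{3\epsilon}<1$, and let $\eta>0$.

\emph{Step 1: distances take few values.} List $G$ in non-decreasing order of $\ell$, and sample the increments from independent uniform variables using this order. This produces i.i.d.\ variables $Z_i\ge\ell(g_i)$ with tail $\psi$, which are integrable by \eqref{E:dom}. Choose $T\ge1$ with $e^{-T}\le\epsilon$ and $\E[Z_1\mathbf 1_{Z_1>T}]\le\epsilon\eta$, and call $g$ \emph{heavy} if $\ell(g)>T$. By the maximal ergodic inequality, the event
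$$\mathcal T=\Big\{\sum_{i\le n,\ g_i\text{ heavy}}\ell(g_i)\le\epsilon n\ \text{ for all }n\Big\}$$
has probability at least $1-\eta$. On $\mathcal T$, at most $\epsilon n$ of the first $n$ increments are heavy. The number of possibilities for their times and values is at most
$$e^{2\epsilon n}\Big(1+\sum_{g\text{ heavy}}e^{-2\ell(g)}\Big)^n\le e^{2\epsilon n}(1+e^{-T})^n\le e^{3\epsilon n}.$$
Let $L\ge1$ bound the lengths of the finitely many elements that are not heavy. For $y\in G$, apply Proposition \ref{P:lengths} to $y^{-1}w_n$, with $E=Ln$ and with $y^{-1}$ and the heavy increments as the $a_i$. On $\mathcal T$, it shows that $d(y,w_n)$ lies in a deterministic set of size at most
$$M_n=e^{3\epsilon n}C_0^{\epsilon n+2}Ln .$$

\emph{Step 2: late jumps avoid a given point.} Put $K_n=K^{\lceil2\log_2n\rceil+4}$, a set of size polynomial in $n$. We say that the chain \emph{passes by $q$ at time $n$} if $q\in yK_n$ for some vertex $y$ of $[w_n,w_{n+1}]$. In that case $w_n$ is determined by $y$, $g_{n+1}$ and $d(y,w_n)$, because $w_n^{-1}y$ is the vertex of $[1,g_{n+1}]$ at that distance from $1$. On $\mathcal T$ we have $\ell(g_{n+1})\le T+\epsilon(n+1)$. By non-amenability, for each fixed $q$,
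$$\P(\mathcal T,\text{ the chain passes by }q\text{ at time }n)\le\pi_n:=A\rho^n\cdot\#K_n\cdot e^{T+\epsilon(n+1)}M_n .$$
By the choice of $\epsilon$, we can fix $m\ge1$ with $M_m^2\sum_{n\ge m}\pi_n\le\eta$.

\emph{Step 3: conclusion.} Let $z\in G$ and $D=2k_1+2$. Suppose that $\mathcal T$ holds and that
\begin{equation}\label{E:move}
(w_n,z)_o\ge(w_m,z)_o+2D\qquad\text{for some }n>m .
\end{equation}
Let $q$ be the vertex of $[1,z]$ with $|q|=\lfloor(w_m,z)_o\rfloor+D$. It is determined by $|w_m|$ and $d(z,w_m)$, so it lies in a deterministic set of size at most $M_m^2$.

Every vertex $y$ of $[w_n,z]$ has $|y|\ge(w_n,z)_o\ge|q|+D$. Every vertex $y$ of $[1,w_m]$ has $|q|-d(y,q)\le(y,q)_o\le(w_m,z)_o$. In both cases $d(y,q)>2k_1$. Considering the quadrilateral with corners $1,w_m,w_n,z$, we conclude that $q\in yK^2$ for a vertex $y$ of $[w_m,w_n]$. Now use thinness at each cut of Lemma \ref{L:split}. It shows that the chain passes by $q$ at some time $i\ge m$. By Step 2, the probability that both $\mathcal T$ and \eqref{E:move} hold is at most $\eta$.

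On $\mathcal T$, the lengths $|w_0|,\dots,|w_m|$ are at most $R_2=m\max\{|g|:\ell(g)\le T+\epsilon m\}$. Hence $\varphi(R_2+2D)\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and of Corollary \ref{C:examples}(1),(2)]
In each case $X$ is finitely thin and the action is non-elementary. By Lemma \ref{L:acyl} there is a WPD element. A non-amenable chain with dominated entropy is diffuse by Theorem \ref{T:diffuse}, and has uniformly finite entropy by Lemma \ref{L:info}. So Theorem \ref{T:WPD} gives Theorem \ref{T:main} and part (1).

In part (2), we have $\mu_x(g)=c(x,xg)/c(x)$ with $c(x)=\sum_yc(x,y)\in[C^{-1},C]$. Thus $C^{-2}\mu\le\mu_x\le C^2\mu$, which gives uniform irreducibility and dominated entropy. As $G$ is non-amenable, Kesten's theorem \cite{Ke} bounds the Dirichlet form of $\mu$ from below by a positive multiple of $\|f\|_2^2$. The same then holds for the Dirichlet form of $c$. So the transition operator, which is self-adjoint on $\ell^2(G,c)$ and has non-negative entries, has norm $\rho<1$. This gives $\P_x(w_n=y)\le C\rho^n$, and part (1) applies.
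\end{proof}

\section{Perturbations of Random Walks}\label{S:perturb}

We return to an arbitrary non-elementary action on a geodesic hyperbolic space, and fix a generating measure $\mu$. The next lemma is a variant of the exponential bounds of Gou\"ezel \cite{Go2}. We use Schottky sets as in \cite{BMSS,Go2}, and a count in the style of Moser \cite{Mo}.

\begin{lem}\label{L:exp}
There are $A,c>0$ such that, for all $z\in G$ and $n\ge1$, the $\mu$-random walk satisfies
\begin{equation}\label{E:sep}
(w_n,w_{n+1})_o\ge(w_n,z)_o+cn
\end{equation}
with probability at least $1-Ae^{-cn}$.
\end{lem}

\begin{proof}
Choose $2^{10}$ loxodromic elements with pairwise disjoint fixed sets. Taking suitable large powers, we obtain a constant $C>0$ and a set $S$ of $2^{10}$ elements in the support of a single power $\mu^{*n_0}$, with the following properties. Each $s\in S$ has $|s|\ge10(C+\delta)$, and distinct $s,s'\in S$ have $(s,s')_o\le C-\delta$ and $(s^{-1},s'^{-1})_o\le C-\delta$. By \eqref{E:hyp}, for each $x$ at most one $s\in S$ has $(x,s)_o>C$, and at most one has $(x,s^{-1})_o>C$.

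The measure $\mu^{*n_0}$ is a mixture of the uniform measure on $S$, with positive weight, and another measure. Group the first $n$ steps into blocks of length $n_0$ and a remainder. Condition on which blocks use the uniform measure, on all the other blocks, on the remainder and on $g_{n+1}$. Then
$$w_n=a_0s_1a_1\cdots s_ka_k,$$
where the $a_i$ are fixed and the $s_i$ are independent and uniform in $S$. Outside an event of exponentially small probability, $k$ is at least a fixed positive multiple of $n$.

Put $x_i=a_0s_1\cdots s_{i-1}a_{i-1}$. We shall delete some of the indices $1,\dots,k$. The \emph{predecessor} of a surviving index $i$ is the point $x_j$, where $j$ is the previous survivor; if there is none, $i$ has the two predecessors $1$ and $z$. Its \emph{successor} is $x_j$, where $j$ is the next survivor; if there is none, $i$ has the two successors $w_n$ and $w_{n+1}$. Call $i$ \emph{defective} if $(x,x_is_i)_{x_i}>C$ for a predecessor $x$, or $(x_i,y)_{x_is_i}>C$ for a successor $y$. As long as there is a defective survivor, delete the leftmost one, together with the previous survivor if it exists.

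Let $t=\lceil k/4\rceil$. We bound the probability that there are at least $t$ rounds. Let $r_j$ be the rank, among the current survivors, of the defective index chosen in round $j$. The survivors of rank at most $r_j-3$ keep their predecessors and successors, so $r_{j+1}\ge r_j-2$. Thus $r_j+3j$ increases strictly, and there are at most $2^{k+3t}\le2^{7t}$ possible sequences $(r_1,\dots,r_t)$.

Such a sequence determines the indices deleted in each round. Fix one, and reveal the corresponding letters round by round, from left to right within a round. When we reach the index $i$ that is supposed to be defective, the elements $x_i^{-1}x$ and $(x_is_i)^{-1}y$ are already known for all its predecessors $x$ and successors $y$. So at most $4$ values of $s_i$ make it defective. The probability of at least $t$ rounds is therefore at most $2^{7t}(4/2^{10})^t=2^{-t}$.

Otherwise we end with $q>k/2$ survivors, none of them defective. For each survivor $i$, with predecessor $x$ and successor $y$, we have $d(x_i,y)\ge(x_is_i,y)_{x_i}\ge9C+10\delta$. By \eqref{E:hyp}, it follows that $(x,y)_{x_i}\le C+\delta$. Let $y_1,\dots,y_q$ be the points $x_i$ of the survivors, in order. Lemma \ref{L:chain}, applied to $1,y_1,\dots,y_q,y$ for $y\in\{w_n,w_{n+1}\}$, gives
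$$|y_q|\ge|y_1|+q-1,\qquad(w_n,w_{n+1})_o\ge|y_q|-C-3\delta .$$
Applied to $w_n,y_q,\dots,y_1,z$, it gives $(w_n,z)_o\le|y_1|+(w_n,z)_{y_1}\le|y_1|+C+2\delta$. Hence $(w_n,w_{n+1})_o-(w_n,z)_o\ge k/2-2C-6\delta$, and the lemma follows.
\end{proof}

\begin{prop}\label{P:perturb}
There is $\epsilon\in(0,1)$ such that every chain with $\mu_x\le(1+\epsilon)\mu$ for all $x$ is diffuse.
\end{prop}

\begin{proof}
Choose $\epsilon$ with $(1+\epsilon)e^{-c}<1$. By translating, we may start the chain at $1$. For this chain, \eqref{E:sep} fails with probability at most $A(1+\epsilon)^{n+1}e^{-cn}$. Given $\eta>0$, we can therefore choose $m$, independently of $z$ and of the chain, so that \eqref{E:sep} holds for all $n\ge m$ with probability at least $1-\eta$. We also require $ci\ge\delta(2\log_2i+4)$ for $i\ge m$.

On this event, let $n>m$, and let $j\in[m,n]$ minimize $(w_j,z)_o$. If $j<n$, apply \eqref{E:hyp} at each cut of Lemma \ref{L:split}. For some $i\in[j,n)$, we get
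$$(w_j,w_n)_o\ge(w_i,w_{i+1})_o-\delta(2\log_2i+2)\ge(w_j,z)_o+2\delta .$$
By \eqref{E:hyp} once more, $(w_n,z)_o\le(w_j,z)_o+\delta\le|w_m|+\delta$. This also holds if $j=n$. So $\sup_n(w_n,z)_o\le\max_{i\le m}|w_i|+\delta$. Since $\mu_x\le2\mu$, the right side is tight, uniformly over the chains considered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:examples}(3)]
The lower bound on $\mu_x$ gives uniform irreducibility. The upper bound gives dominated entropy and, by Proposition \ref{P:perturb}, diffuseness. Apply Lemma \ref{L:info} and Theorem \ref{T:WPD}.
\end{proof}

\section{Sharpness of the Entropy Conditions}\label{S:examples}

\begin{proof}[Proof of Theorem \ref{T:sharp}(1)]
Let $x\mapsto\bar x$ be the automorphism of $F_2$ that exchanges the two generators. Let $Q$ be the transition matrix that moves $x$ to $\bar x$ with probability $\psi(4|x|+1)$, and otherwise stays at $x$. It is symmetric, so its norm on $\ell^2(F_2)$ is at most $1$. Our chain is the average of $Q$ and the simple random walk. It is uniformly irreducible, and it is non-amenable because its norm is less than $1$.

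The only possible increment of length greater than $1$ from $x$ is $x^{-1}\bar x$. It has $\ell(x^{-1}\bar x)=4|x|+1$ and probability $\psi(4|x|+1)/2$. This gives the tail bound and, as $\psi\to0$, uniformly finite entropy.

We have $|w_n|\le n$ and $\sum_n\psi(4n+1)=\infty$. By the conditional Borel--Cantelli lemma, the move $x\mapsto\bar x$ is made infinitely often. The chain is transient, so all but finitely many of these moves change the first letter of $w_n$. Hence $w_n$ does not converge.
\end{proof}

For the second example we follow a strategy of Chawla and Frisch \cite{CF}: observing a chain at stopping times preserves its hitting measures, but may create new harmonic functions.

\begin{proof}[Proof of Theorem \ref{T:sharp}(2)]
Root the Cayley tree at $1$. Say that $x$ has \emph{level} $k$ if $4^k\le|x|<4^{k+1}$, and give the root level $0$. For $x$ of level $k$, fix a descendant $x^*$ of $x$ of length $2\cdot4^{k+1}$. Let $Y$ be the chain that, at $x$ of level $k$, \emph{leaps} to $x^*$ with probability $q_k=1/(k+2)$, and otherwise makes a step of the simple random walk. Our chain $w$ is obtained by observing $Y$ only at the times when it has made an even number of leaps.

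After a leap from level $k$, the waiting time $\tau$ for the next leap satisfies
$$\P(\tau>j)\le\exp\Big(-\frac{j}{k+4+\log(j+1)}\Big),$$
so $\E\tau=O(k+1)$. In particular $w$ is well defined, and it is a Markov chain by the strong Markov property. The steps between the two leaps form a word of length $\tau-1$ in four letters, which has entropy $O(k+1)$. Hence $H(\mu_x)\le\log5+q_k\,O(k+1)$ is bounded. Both chains are uniformly irreducible. Their step distributions are tight, because $q_k\to0$ and each level is finite.

We claim that $Y$, and therefore $w$, is diffuse. Given $x,z$, let $\Theta$ be the subtree spanned by $1,x,z$. Each vertex of $\Theta$ has a child outside $\Theta$. The chain $Y$ moves to that child with probability at least $1/8$. By comparison with a biased walk on $\mathbb Z$, it then never leaves the subtree of that child with probability at least $2/3$. So the number of visits to $\Theta$ is dominated by a fixed geometric variable. The projection of $Y_n$ to $\Theta$ changes only at steps that start in $\Theta$, and by at most the length of the step. Its distance from $x$ bounds $(Y_n,z)_x$, so the claim follows from tightness. By Lemma \ref{L:converge} both chains converge, and they have the same hitting measures $\nu_x$.

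Start $Y$ on the sphere $\Sigma_k$ of radius $2\cdot4^k$. It changes level only by leaps, except with probability at most
$$\epsilon_k=\sum_{j\ge k}(1-q_j)^{4^j},$$
which tends to $0$. Let $f(x)$ be the probability that the level of $w_n$, started at $x$, is eventually even. This is a bounded harmonic function for $w$. On $\Sigma_k$ we have $f\ge1-\epsilon_k$ for even $k$, and $f\le\epsilon_k$ for odd $k$.

For large $k$, the chain $Y$ started on $\Sigma_k$ visits every $\Sigma_j$, $j\ge k$, with positive probability, and then $f(Y_n)$ does not converge. By the martingale convergence theorem, $f$ is not harmonic for $Y$. But every function $x\mapsto\int F\,d\nu_x$ with $F$ bounded is harmonic for $Y$. So $f$ is not of this form, and $(\partial F_2,\nu)$ is not the Poisson boundary of $w$.
\end{proof}

\end{document}
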